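\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\def\eps{\varepsilon}
\def\E{\overline{\cal E}}
\def\lev{\mathop{\rm lev}}

\begin{document}
\title{Summation of the $\eps$ expansion for high-dimensional turbulence:
the correction exponent and the Kolmogorov constant to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\eps$ expansion of the stochastic Navier-Stokes model is summed to all orders in the limit of large space
dimension $d$. The graphs of the response function and of the equal-time pair correlation function are shown to
reduce to two ordinary differential equations. The correction exponent is
$\omega=1+\eps/3-\frac13\sqrt{9-30\eps+13\eps^2}$. This expression reproduces the five known coefficients and
disproves, at six loops, a recently conjectured rational formula. The scaling regime is real and attractive for all
$0<\eps<2$. The universal ratio that determines the Kolmogorov constant is found in terms of one trajectory of a
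plane autonomous system, and the fourth term of its expansion is calculated. The expansion converges for small
$\eps$, but its sum has a square-root branch point at $\eps=9/5$. Beyond this point the ratio follows another branch,
which vanishes at the physical value $\eps=2$. For large-scale pumping, with the limit $d\to\infty$ taken first, the
second-order structure function is linear in the distance.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The renormalization group (RG) yields the universal quantities of randomly stirred turbulence as series in a
parameter $\eps$ whose physical value is 2 \cite{DM}. In a general space dimension $d$ two terms are known
\cite{AAKV}. At $d=3$ the second term of the Kolmogorov constant is as large as the first, so that some summation
is needed. Adzhemyan, Honkonen, Kompaniets and Vasil'ev \cite{AHKV} summed the leading and next-to-leading poles
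at $d=2$ of all the coefficients by a two-loop renormalization near two dimensions. They obtained the correction
exponents $\omega$ in this approximation and a much better value of the Kolmogorov constant. The step to $\eps=2$
remained an extrapolation, and no finite number of loops can decide whether it is legitimate.

The natural place to examine this question is the limit $d\to\infty$, where the two-loop correction is only about
10\%. The study of this limit goes back to Ref.~\cite{FFR}. In Ref.~\cite{three} the exponent $\omega$ and the
Kolmogorov constant were calculated to third order. The exponent has since been obtained at four loops \cite{four}
and at five loops \cite{five}:
\begin{equation}
\omega=2\eps+\frac23\eps^2+\frac{10}{9}\eps^3+\frac{56}{27}\eps^4+\frac{340}{81}\eps^5+O(\eps^6).
\label{five}
\end{equation}
From these coefficients the authors of Ref.~\cite{five} conjectured that
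\begin{equation}
\omega=2\eps+\frac{6\eps^2-10\eps^3}{9-30\eps+22\eps^2}\,,
\label{conj}
\end{equation}
which would make the fixed point unstable or complex at intermediate values of $\eps$. They also posed the problem
of formulating the large-$d$ theory without recourse to $\eps$.

Here we sum the leading large-$d$ terms of all orders, for the same two quantities that were considered in
Ref.~\cite{AHKV}. The result is a pair of closed equations, (\ref{X0}) and (\ref{delta}), valid for an arbitrary
spectrum of the force. They give $\omega$ in closed form, Eq.~(\ref{omega}), which agrees with Eq.~(\ref{five}) and
differs from Eq.~(\ref{conj}). They also give the amplitude of the structure function for all $0<\eps<2$,
Eq.~(\ref{q}). The fixed point turns out to remain stable. Nevertheless the extrapolation to $\eps=2$ fails,
because the amplitude is singular at $\eps=9/5$.

Several ingredients are borrowed. The rule that independent wave vectors become orthogonal at large $d$ is the
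basis of Refs.~\cite{three,four,five}. That pressure should become unimportant was argued in
Refs.~\cite{Yakhot,FFO}, the former in favor of Kolmogorov scaling and the latter in favor of Burgers scaling.
Stochastic trajectories are a standard tool in turbulent transport \cite{FGV,CI}, and the replacement of a space of
high dimension by a tree is familiar from dynamical mean-field theory \cite{DMFT}.

The model and the meaning of the limit are specified in Sec.~\ref{sec:model}. The surviving graphs are identified
in Sec.~\ref{sec:graphs} and summed in Sec.~\ref{sec:sum}. Section~\ref{sec:RG} deals with the RG functions and
Sec.~\ref{sec:Q} with the Kolmogorov constant. The scope of the results is discussed in Sec.~\ref{sec:concl}.
The estimates needed to remove the viscosity and the external scale are collected in the Appendix.

\section{\label{sec:model}The model in the limit of large space dimension}

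We consider the stationary solution of the equations
\begin{equation}
\partial_t\varphi_i+(\varphi\partial)\varphi_i=\nu_0\partial^2\varphi_i-\partial_i{\cal P}+f_i\,,\qquad
\partial_i\varphi_i=0.
\label{NS}
\end{equation}
The force is Gaussian with zero mean, and its covariance in the $(t,{\bf k})$ representation is
$\delta(t-t')P_{ij}({\bf k})d_f(k)$, where $P_{ij}=\delta_{ij}-k_ik_j/k^2$. It is convenient to describe it by
\begin{equation}
\rho(k)=\bar S_d\,k^{d-1}d_f(k),\qquad F(X)=\int_0^\infty\! dk\,\rho(k)\,e^{-k^2X},\qquad
\bar S_d=\frac{2}{(4\pi)^{d/2}\Gamma(d/2)}\,.
\label{F}
\end{equation}
The energy injection rate is $\E=(d-1)F(0)/2$. The functions $F$, $-F'$ and $F''$ are positive and decreasing.
The RG model has $d_f=D_0k^{4-d-2\eps}$ for $k>m$, where $m$ is an infrared cutoff. For $0<\eps<2$ the function
$F$ then increases, as $m\to0$, to the limit
\begin{equation}
F(X)=\tfrac12BX^{\eps-2},\qquad B=D_0\bar S_d\,\Gamma(2-\eps).
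\label{power}
\end{equation}
The renormalized parameters are introduced by $\nu_0=\nu Z_\nu$ and $D_0=g\mu^{2\eps}\nu^3$. With derivatives in
$\mu$ taken at fixed bare parameters,
\begin{equation}
\gamma=-\mu\partial_\mu\ln\nu,\qquad \beta=\mu\partial_\mu g=g(3\gamma-2\eps),\qquad \omega=\beta'(g_*),
\label{RG}
\end{equation}
where $g_*$ is the nontrivial zero of $\beta$.

We understand the limit $d\to\infty$ as in Refs.~\cite{three,four,five}. The viscosity and $\rho(k)$ are held
fixed, and the limit is taken in each graph under the integrals over the moduli of the wave vectors. In deriving
the closed equations we may therefore suppose that $\rho$ vanishes outside a compact interval of positive $k$.

Two objects will be calculated. The first is the response function $R(p,\tau)$, the coefficient of
$P_{ij}({\bf p})$ in the mean linear response of the velocity to an impulse applied a time $\tau$ earlier. The
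second is
\begin{equation}
C(y)=d^{-1}\langle\varphi_i(t,{\bf x})\varphi_i(t,{\bf x}+{\bf r})\rangle,
\label{Cy}
\end{equation}
where the average also runs over independent Gaussian components of ${\bf r}$ with zero mean and variance $2y$.
This average replaces $e^{i{\bf k}\cdot{\bf r}}$ by $e^{-k^2y}$. At large $d$ the average over the directions of
${\bf k}$ at fixed $r^2=2dy$ has the same effect, and the longitudinal part of $P_{ij}$ is negligible. The
longitudinal structure function of second order is therefore
\begin{equation}
S_2(r)=2[C(0)-C(y)],\qquad y=r^2/2d.
\label{S2}
\end{equation}

\section{\label{sec:graphs}Graphs surviving at $d\to\infty$. Proof of the absence of pressure to all orders}

Iteration of Eq.~(\ref{NS}) represents the velocity as a sum over rooted binary trees whose leaves are forces.
A leaf, or a vertex together with everything that feeds into it, will be called a branch. At a vertex an advecting
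branch $U$, with amplitude ${\bf u}$ and wave vector ${\bf q}'$, and an advected branch $V$, with amplitude
${\bf v}$ and wave vector ${\bf q}$, merge into a branch $T$ with wave vector ${\bf p}={\bf q}+{\bf q}'$. Since
${\bf v}\cdot{\bf q}=0$, the vertex is
\begin{equation}
-i({\bf u}\cdot{\bf q})P({\bf p}){\bf v}=-i({\bf u}\cdot{\bf q})\,{\bf v}
+i({\bf u}\cdot{\bf q})({\bf v}\cdot{\bf q}')\,\frac{{\bf p}}{p^2}\,.
\label{vertex}
\end{equation}
The first term describes advection and the second pressure. Averaging joins the leaves in pairs into lines,
labeled $\alpha=1,2,\dots$, with wave vectors $\pm{\bf k}_\alpha$ and factors $P({\bf k}_\alpha)$. A graph of $C$
consists of two trees. A graph of $R$ consists of one tree with one unpaired leaf, the probe, which we also count
as a line. A graph containing a branch with ${\bf p}\equiv0$ vanishes, because
${\bf u}\cdot{\bf q}={\bf u}\cdot{\bf p}$.

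The index of each leaf is either contracted with a wave vector or carried to a root, so the only closed index loop
is the external trace. On the orthogonal complement of the vectors ${\bf k}_\alpha$, whose dimension is $d-O(1)$,
the graph is a multiple of the unit matrix. We may thus replace the trace divided by $d$ by the diagonal element
along one unit vector ${\bf e}_0$ of this complement. This element depends only on the scalar products
${\bf k}_\alpha\cdot{\bf k}_\beta$.

As $d\to\infty$ the products with $\alpha\ne\beta$ tend to zero in probability. The integrand is continuous at the
orthogonal configuration, and after the time integrations it is bounded by a constant times a product of factors
$1/\nu_0p^2$. Each ${\bf p}$ contains some ${\bf k}_\alpha$ with coefficient $\pm1$, so $p$ is at least the
distance of ${\bf k}_\alpha$ from the span of the other wave vectors. Every fixed negative moment of this distance
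is bounded as $d\to\infty$. Hence the angular average tends to the value of the integrand at mutually orthogonal
wave vectors.

Take an orthonormal basis containing ${\bf e}_0$ and the vectors ${\bf e}_\alpha={\bf k}_\alpha/k_\alpha$. Choose
one of the two terms of Eq.~(\ref{vertex}) at each vertex and write all contractions in components. The matrix
$P({\bf k}_\alpha)$ is diagonal, so both leaves of the line $\alpha$ carry the same index $\pi(\alpha)\neq\alpha$,
which we call their polarization. The polarization of the probe is $0$. Define the level of an index by
$\lev 0=0$ and $\lev\alpha=1+\lev\pi(\alpha)$ if iteration of $\pi$ leads from $\alpha$ to $0$. All other indices
have infinite level. Let $n(T)$ be the least level among the polarizations of the leaves of $T$. If the wave vector
of $T$ has a nonzero component $\alpha$, then the line $\alpha$ has a leaf in $T$, and
\begin{equation}
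\lev\alpha\ge n(T)+1.
\label{lev}
\end{equation}
Every nonvanishing term has the following two properties, which we prove by induction on the size of $T$.

(a) {\it The index carried by $T$ has level $n(T)$.} For a leaf this is the definition. At a vertex, the factor
${\bf u}\cdot{\bf q}$ and Eq.~(\ref{lev}) give $n(U)\ge n(V)+1$. In the advection term $T$ inherits the index of
$V$, and $n(T)=n(V)$, as required. In the pressure term the factor ${\bf v}\cdot{\bf q}'$ gives in addition
$n(V)\ge n(U)+1$. Then $n(U)=n(V)=n(T)=\infty$. The index of $T$ labels a component of ${\bf p}$, so its level is
infinite by Eq.~(\ref{lev}).

(b) {\it If $n(T)$ is finite, then $T$ contains no pressure term and all its polarizations have finite level.}
For a leaf there is nothing to prove. Otherwise the last vertex of $T$ is an advection term, as just shown, and
$n(V)=n(T)$ is finite. The statement therefore holds for $V$. The index of $U$ labels a line with a leaf in $V$,
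and so has finite level. By (a), $n(U)$ is finite, and the statement holds for $U$ too.

A whole tree carries the index $0$, so (b) applies to it. We conclude that {\it the limit of every graph is
obtained by keeping only the advection term at each vertex, giving the line $\alpha$ the wave vector
$k_\alpha{\bf e}_\alpha$ and the polarization ${\bf e}_{\pi(\alpha)}$, and summing over the maps $\pi$ for which
all lines have finite level.} Graphs with a branch of zero wave vector vanish under this rule as well. Indeed,
$n(U)>n(V)$ at each vertex, so the least level in a branch is attained on a single leaf, and this leaf cannot be
paired inside the branch.

\section{\label{sec:sum}Summation of the graphs. Closed equations for the response and pair correlation functions}

We now construct an auxiliary flow that has the same graphs and can be solved. Consider a tree of depth $K$ with
root $o$, in which each node above the bottom has $N$ children. Assign a coordinate $x_i$ and a velocity component
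$\varphi_i$ to each node $i$. Let $\varphi$ obey the first of Eqs.~(\ref{NS}) with ${\cal P}=0$ and
\begin{equation}
f_i=\frac1{\sqrt N}\sum_{j\text{ child of }i}b_j(t,x_j),\qquad
\langle b_j(t,x)b_l(t',x')\rangle=\delta_{jl}\,\delta(t-t')\int\! dk\,\rho(k)\cos k(x-x'),
\label{aux}
\end{equation}
where the $b_j$ are Gaussian with zero mean. Define $C$ and $R$ from the component $\varphi_o$, with the wave
vector of the probe directed along a child of $o$.

In a graph of this model each paired line carries a factor $1/N$ and a node $j$ to be summed over. Its wave vector
is directed along $j$ and its polarization along the parent of $j$. In a nonvanishing term each polarization is
either $o$ or the direction of some line. The nodes in use therefore form a connected set with $o$, and terms in
which two lines share a node contribute $O(1/N)$. With distinct nodes and large enough $K$, each admissible map
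$\pi$ is realized in $N^n[1+O(1/N)]$ ways, $n$ being the number of paired lines. Thus the limit $N\to\infty$,
followed by $K\to\infty$, reproduces the rule of Sec.~\ref{sec:graphs} in every order.

Denote by ${\cal T}_j$ the set consisting of $j$ and its descendants. At the bottom of the tree $\varphi_i=0$.
Induction upwards gives
\begin{equation}
\varphi_i=\frac1{\sqrt N}\sum_{j\text{ child of }i}\psi_j\,,\qquad
\partial_t\psi_j+\sum_{l\in{\cal T}_j}\varphi_l\partial_l\psi_j=\nu_0\partial^2\psi_j+b_j\,,
\label{psi}
\end{equation}
where $\psi_j$ depends only on $x_l$ and $b_l$ with $l\in{\cal T}_j$. In particular $\varphi_i$ does not depend on
$x_i$, so the flow is incompressible. Moreover, the components that advect $\psi_j$ are independent of $b_j$.

Introduce trajectories running backwards in time, $dY=-\varphi(-\tau,Y)\,d\tau+\sqrt{2\nu_0}\,d{\cal W}$, where
${\cal W}$ is a Wiener process, and write $\psi_j[Y,s]\equiv\psi_j(-s,Y(s))$. By the Feynman-Kac formula
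$\psi_j[Y,s]$ is the average of $\int_s^\infty b_j(-\tau,Y_j(\tau))\,d\tau$ over the increments of ${\cal W}$ after
the time $s$. Let $Y$ and $Y'$ have independent Wiener processes and the Gaussian initial separation of
Eq.~(\ref{Cy}). Since $Y_j$ and $Y'_j$ do not depend on $b_j$,
\begin{equation}
\langle\psi_j[Y,s]\,\psi_j[Y',s']\rangle=C_j(\max\{s,s'\},y),\qquad
C_j(s,y)\equiv\int_s^\infty\! d\tau\int\! dk\,\rho(k)\,\langle\cos k[Y_j(\tau)-Y'_j(\tau)]\rangle .
\label{cov1}
\end{equation}
For one and the same trajectory,
\begin{equation}
\langle\psi_j[Y,s]\,\psi_j[Y,s']\rangle=C_j(|s-s'|,0).
\label{cov2}
\end{equation}
To see this, let $s<s'$ and average over the increments of ${\cal W}$ after $s$. The result is a homogeneous random
field evaluated at the point $Y(s)$. The transition probability of an incompressible flow preserves volume, so the
mean of such a field at $Y(s)$ equals its mean at a fixed point \cite{Lumley}. Stationarity and Eq.~(\ref{cov1})
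with $y=0$ then give Eq.~(\ref{cov2}).

According to Eq.~(\ref{psi}), the velocity $\varphi_i$ along the two trajectories is a normalized sum of $N$
independent, identically distributed terms of zero mean. These terms are independent of ${\cal W}_i$,
${\cal W}'_i$ and $r_i$. In each order of perturbation theory their moments are bounded in $N$, by the same
counting of nodes as above. The $n$th cumulant of the sum is therefore $O(N^{1-n/2})$, and $Y_i-Y'_i$ becomes
Gaussian. The limit commutes with the time integrations, because ${\cal W}_j$ supplies the factor
$e^{-\nu_0k^2\tau}$, whereas the other factors grow at most as powers of $\tau$ in each order.

Denote the limiting variance of $Y_i-Y_i'$ by $2X_i$. For a child $j$ of $i$ we obtain
\[
X_i(\tau,y)=y+2\nu_0\tau+\int_0^\tau\!\!\int_0^\tau\! ds\,ds'\,\big[C_j(|s-s'|,0)-C_j(\max\{s,s'\},y)\big],\qquad
C_j(\tau,y)=\int_\tau^\infty\! F\big(X_j(s,y)\big)\,ds.
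\]
Each step of this recursion fixes one more order in $\rho$, so at $K\to\infty$ the subscripts may be dropped. With
a dot for $\partial_\tau$,
\begin{equation}
\dot X(\tau,y)=2\nu_0+2\int_0^\tau C(s,0)\,ds-2\tau\,C(\tau,y).
\label{Xdot}
\end{equation}
Put $X_0(\tau)=X(\tau,0)$ and $\delta(\tau)=X(\tau,y)-X_0(\tau)$. Differentiation of Eq.~(\ref{Xdot}) at $y=0$
gives the first of our basic equations,
\begin{equation}
\ddot X_0=2\tau F(X_0),\qquad X_0(0)=0,\qquad \dot X_0(0)=2\nu_0 .
\label{X0}
\end{equation}
Subtracting from Eq.~(\ref{Xdot}) its value at $y=0$ gives the second,
\begin{equation}
\dot\delta=2\tau H,\qquad H(\tau)=\int_\tau^\infty\!\big[F(X_0)-F(X_0+\delta)\big]\,ds,\qquad \delta(0)=y.
\label{delta}
\end{equation}
The pair correlation function and the structure function are
\begin{equation}
C(y)=\int_0^\infty F(X_0+\delta)\,d\tau,\qquad S_2=2H(0).
\label{CS}
\end{equation}
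No field depends on $x_o$, so the probe is transported passively and
$R=\langle\exp ip[Y_j(\tau)-Y_j(0)]\rangle$. From Eqs.~(\ref{cov2}) and (\ref{Xdot}) we find
\begin{equation}
R(p,\tau)=e^{-p^2\sigma(\tau)},\qquad \sigma=\nu_0\tau+\int_0^\tau(\tau-s)\,C(s,0)\,ds,\qquad
X_0=4\sigma-2\tau\dot\sigma .
\label{R}
\end{equation}
Thus $X_0$ is determined by the response function of the original model (\ref{NS}). The term proportional to
$\tau^2$ in $\sigma$, which describes sweeping by large eddies, cancels in it.

Let us verify that these equations define the sum of the series at any Reynolds number. For $m>0$ and $\nu_0>0$
the Cauchy problem (\ref{X0}) has a unique global solution, analytic in the amplitude of the force, and $F(X_0)$
decays exponentially. No ultraviolet cutoff is needed, since $\tau F(2\nu_0\tau)=O(\tau^{\eps-1})$ is integrable at
zero. Equation~(\ref{delta}) is equivalent to
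\[
\delta=y+{\cal K}[\delta],\qquad {\cal K}[\delta](\tau)=\int_0^\infty\min\{\tau,s\}^2\big[F(X_0)-F(X_0+\delta)\big]\,ds.
\]
On nonnegative functions ${\cal K}$ is bounded, increasing and concave, with ${\cal K}[0]=0$. The iterations
starting from $\delta=y>0$ therefore increase to a solution. If two solutions had $c=\inf\delta_1/\delta_2<1$, then
$\delta_1\ge y+c\,{\cal K}[\delta_2]=c\,\delta_2+(1-c)y$, contrary to the definition of $c$. The solution is thus
unique. Concavity also gives ${\cal K}'[\delta]\,\delta\le\delta-y$, so the positive operator ${\cal K}'[\delta]$
has norm less than one in the supremum norm with weight $1/\delta$. By the implicit function theorem $\delta$ is
analytic in the amplitude of the force on the whole nonnegative half-axis. The perturbation series converges for
weak forcing, and our solution is its analytic continuation.

\section{\label{sec:RG}Renormalization-group functions and the correction exponent}

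For the powerlike injection (\ref{power}), Eq.~(\ref{X0}) is the Emden-Fowler equation
$\ddot X_0=B\tau X_0^{\eps-2}$. We define the renormalized viscosity by the normalization condition
\begin{equation}
X_0(\tau)=\mu^{-2}\quad\text{at}\quad \tau=1/2\nu\mu^2 .
\label{norm}
\end{equation}
By Eq.~(\ref{R}) this is a condition on the response function, and it holds identically in the free theory. The
scheme therefore differs from minimal subtraction by a finite renormalization, which does not affect $\omega$.
At the normalization point introduce
\[
v=\frac{\tau\dot X_0}{X_0}\,,\qquad w=\frac{\tau^2\ddot X_0}{X_0}=B\tau^3X_0^{\eps-3}=\frac{\Gamma(2-\eps)\bar S_d}{8}\,g,
\]
and use $w$ as the charge. From $\mu=X_0^{-1/2}$ and $\nu=X_0/2\tau$ it follows that
\[
\tau\partial_\tau\ln\mu=-v/2,\qquad \tau\partial_\tau\ln\nu=v-1,\qquad \tau\partial_\tau v=v-v^2+w .
\]
Hence $\gamma=2-2/v$. Writing $\mu\partial_\mu\gamma$ once with the aid of these relations and once with the aid of
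Eq.~(\ref{RG}), we arrive at an exact equation for the anomalous dimension:
\begin{equation}
w\,(3\gamma-2\eps)\,\frac{d\gamma}{dw}=\gamma(2-\gamma)-\frac w2\,(2-\gamma)^3 .
\label{gamma}
\end{equation}
On substituting $\gamma=\sum_{n\ge1}\gamma_nw^n$ it expresses $2(1+n\eps)\gamma_n$ as a polynomial in the preceding
coefficients. All $\gamma_n$ are therefore finite at $\eps=0$, as renormalizability requires. The first,
$\gamma_1=2/(1+\eps)$, gives the known one-loop value $\gamma=g\bar S_d/4$ at $\eps=0$.

At the fixed point $\gamma=2\eps/3$, and the right-hand side of Eq.~(\ref{gamma}) must vanish. This gives
\begin{equation}
w_*=\frac{3\eps}{(3-\eps)^2}=a(a-1),\qquad a\equiv\frac{3}{3-\eps}\,.
\label{wstar}
\end{equation}
Differentiate Eq.~(\ref{gamma}) with respect to $w$ at this point and use $\omega=3w_*\gamma'(w_*)$. The result is
$\omega^2-(2+\gamma)\omega+3\gamma(2-\gamma)=0$ with $\gamma=2\eps/3$, that is,
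\begin{equation}
\omega_\mp=1+\frac\eps3\mp\frac13\sqrt{9-30\eps+13\eps^2}\,.
\label{omega}
\end{equation}
The exponent of the $\eps$ expansion is the root that vanishes at $\eps=0$:
\begin{equation}
\omega=\omega_-=2\eps+\frac23\eps^2+\frac{10}{9}\eps^3+\frac{56}{27}\eps^4+\frac{340}{81}\eps^5
+\frac{2186}{243}\eps^6+\dots
\label{six}
\end{equation}
The first five terms coincide with Eq.~(\ref{five}). None of them was used in the derivation, so they provide an
independent check of Secs.~\ref{sec:graphs} and \ref{sec:sum}. The sixth coefficient of Eq.~(\ref{conj}) is
$2168/243$, and that conjecture is therefore false.

The square root vanishes at $\eps_\mp=(15\mp6\sqrt3)/13$. The radius of convergence of series (\ref{six}) is
$\eps_-\simeq0.354$, which confirms the expectation of Ref.~\cite{five} that a singularity precedes $\eps=2$. For
$\eps_-<\eps<\eps_+\simeq1.953$ the two roots are complex conjugate, with real part $1+\eps/3$. Their meaning
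becomes clear on writing
\begin{equation}
X_0=A\tau^a\xi,\qquad A^{3-\eps}=B/w_*\,,\qquad \xi''+(2a-1)\xi'+w_*(\xi-\xi^{\eps-2})=0,
\label{xi}
\end{equation}
where primes on $\xi$ denote derivatives with respect to $\ln\tau$. This is a damped oscillator with the single
equilibrium $\xi=1$. Small deviations behave as $\tau^{-a\omega_\mp/2}\propto\mu^{\omega_\mp}$. At $\eps_-$ the
attractive node merely turns into an attractive focus, as the fixed point of Ref.~\cite{AHKV} does near two
dimensions. In minimal subtraction $d\ln g_*/d\eps=2/\omega$, so the coordinate $g_*$ of that scheme becomes complex,
but the charge (\ref{wstar}) stays real.

The scaling solution is reached for every $0<\eps<2$, and it does not matter how $\nu_0$ and $m$ tend to zero.
Indeed, $F(X_0)$ decreases with $\tau$, so Eq.~(\ref{X0}) implies $X_0\ge\tau^3F(X_0)/3$. Together with
$F(X)\le BX^{\eps-2}/2$ this gives
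\begin{equation}
F(X_0(\tau))\le c\,\tau^{a-3},\qquad \dot X_0\le2\nu_0+c\,\tau^{a-1}.
\label{bound}
\end{equation}
Here and below $c$ stands for various constants, in this case independent of $\nu_0$ and $m$. By these bounds the
family $X_0$ has limit points. Each of them solves Eq.~(\ref{xi}) on the whole axis of $\ln\tau$, with $\xi'$
bounded and $\xi$ between two positive constants. The energy of the oscillator decreases along any nonconstant
solution, so such a solution tends to the equilibrium at both ends of the axis. Its energy is then constant, and
$\xi\equiv1$. Thus
\begin{equation}
X_0\to A\tau^a,\qquad \dot X_0\to aA\tau^{a-1}\qquad(\nu_0,m\to0).
\label{limit}
\end{equation}

\section{\label{sec:Q}The Kolmogorov constant and the skewness factor to all orders}

Following Refs.~\cite{AAKV,AHKV}, we use the universal ratio $Q$ and the exact expression for the third-order
structure function in the inertial range,
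\begin{equation}
Q(\eps)=\frac{r\partial_rS_2}{(-S_3)^{2/3}}\,,\qquad
S_3=-\frac{3(d-1)\Gamma(2-\eps)(r/2)^{2\eps-3}D_0}{(4\pi)^{d/2}\Gamma(d/2+\eps)}\,.
\label{Q}
\end{equation}
At large $d$ the latter becomes $S_3=-3B(2/d)^{1/2}y^{\eps-3/2}$. In these references the Kolmogorov constant and
the skewness factor are obtained as $C_K=\frac32Q(2)[12/d(d+2)]^{2/3}$ and ${\cal S}=-[2/3Q(2)]^{3/2}$. We separate
the one-loop factor and write, to leading order in $1/d$,
\begin{equation}
Q=\tfrac13(4\eps d)^{1/3}q(\eps),\qquad C_K=12^{2/3}\,q(2)/d .
\label{Qq}
\end{equation}

Substitute Eqs.~(\ref{power}) and (\ref{limit}) in Eq.~(\ref{delta}) and put $X_0+\delta=y\chi(t)$ with
$t=\tau(A/y)^{1/a}$. With dots now denoting $\partial_t$, this gives
\begin{equation}
\ddot\chi-\dot\chi/t+at^{a-2}=w_*t\,\chi^{\eps-2},\qquad\chi(0)=1.
\label{chi}
\end{equation}
For $\eta=\chi/t^a$, as a function of $\ln t$, the equation is autonomous:
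\begin{equation}
\eta''+2(a-1)\eta'+a(a-2)\eta+a=w_*\eta^{\eps-2}.
\label{eta}
\end{equation}
Small deviations from $\eta=1$ behave as $t^{-1}$ and $t^{3-2a}$. The second boundary condition is determined by
the limit $m\to0$. It is proved in the Appendix that this limit exists and selects the following trajectory.

(i) For $0<\eps<9/5$, that is, for $a<5/2$, the function $\eta$ is given at large $t$ by the convergent series
\begin{equation}
\eta=1+\sum_{n\ge1}\eta_n\Big(\frac ht\Big)^n,\qquad\eta_1=a,\qquad
\eta_2=\frac{3a(a-1)(3-a)}{2(5-2a)}\,.
\label{series}
\end{equation}
For $n\ge2$ the product $(n-1)(n+3-2a)\eta_n$ equals the coefficient of $(h/t)^n$ in
$w_*[\eta^{\eps-2}-(\eps-2)\eta]$, which involves only the preceding coefficients.

(ii) For $9/5\le\eps<2$ the point $\eta=1$ is an attractive node, and $\eta$ is the unique trajectory with
$0<\eta-1=o(1/t)$. It approaches the node as $t^{3-2a}$.

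In both cases the scale of $t$ is fixed by $\chi(0)=1$. Equation~(\ref{CS}) gives
\[
C(y)={\rm const}+\tfrac12w_*^{1/3}B^{2/3}J\,y^{2\eps/3-1},\qquad
J=\lim_{T\to\infty}\Big[\int_0^T\chi^{\eps-2}dt+\frac{T^{a-2}}{2-a}\Big],
\]
because the last term in the brackets, taken at a fixed upper limit in $\tau$, contributes a quantity independent
of $y$. At $a=2$ the power of $y$ is replaced by a logarithm. Using $r\partial_rS_2=-4y\partial_yC$, we obtain in all
cases
\begin{equation}
q(\eps)=a^{-1/3}\Big\{1+(2-a)\Big[\int_0^1\chi^{\eps-2}dt+\int_1^\infty\big(\chi^{\eps-2}-t^{a-3}\big)dt\Big]\Big\}.
\label{q}
\end{equation}
This is the all-order expression for $Q$. At $\eps=3/2$ it gives the exact value
\begin{equation}
q(3/2)=2^{-1/3},\qquad Q(3/2)=(d/9)^{1/3}.
\label{exact}
\end{equation}
The function $q$ is analytic on $0\le\eps<9/5$, including the origin (see the Appendix). The viscosity enters
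Eq.~(\ref{delta}) only through $X_0$, and setting the charge equal to $w_*$ amounts to setting $X_0=A\tau^a$. The
Taylor series of $q$ is therefore the $\eps$ expansion of the RG.

Four terms of this series can be found from a variational principle. Let $\lambda=a-1$ be small and positive.
Equation~(\ref{delta}) then takes the form
\begin{equation}
\dot\chi=\frac{at^\lambda}{1-\lambda}-w_*t\int_t^\infty\chi^{\eps-2}dt' .
\label{iter}
\end{equation}
Its solution is a stationary point of
\[
{\cal A}[\chi]=\int_0^\infty\! dt\,\Big[\frac1{2t}\Big(\dot\chi-\frac{at^\lambda}{1-\lambda}\Big)^2
+\frac{w_*\chi^{\eps-1}}{\eps-1}-c\,t^{2\lambda-1}\Big],
\]
where $c$ cancels the leading term at $t\to\infty$ for $\chi=t^a+O(t^\lambda)$. The derivative of the stationary
value with respect to $\chi(0)$ is the boundary term $w_*J$. By scaling, that value is proportional to
$\chi(0)^{2\lambda/a}$. Hence $J=2{\cal A}/a^2$.

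At $\lambda=0$ the solution is $1+t$. Analyticity in $a$ and Eq.~(\ref{series}) show that
$|\chi-(1+t)^a|\le c\lambda(1+t)^\lambda$. Insert $(1+t)^a$ on the right-hand side of Eq.~(\ref{iter}) and
integrate. With $z=1/(1+t)$ the result is
\[
\tilde\chi=(1+t)^a(1+\Psi),\qquad
\Psi=\frac{(1-z)^a-1+az-\lambda z^a}{1-\lambda}=\lambda(1-z)\ln(1-z)+O(\lambda^2).
\]
The derivatives of $\tilde\chi$ and $\chi$ differ by at most $c\lambda^2t(1+t)^{\lambda-2}$, so ${\cal A}[\tilde\chi]$
differs from the stationary value by $O(\lambda^4)$. Using
$\int_0^\infty[(1+t)^{2\lambda-1}-t^{2\lambda-1}]\,dt=-1/2\lambda$ we find
\[
J=\frac1{1-2\lambda}-\frac{\lambda}{2(1-\lambda)^2(1-2\lambda)}
+\frac{2\lambda}{a}\int_0^1\! dz\,z^{-1-2\lambda}(\Psi-\Psi^2)+O(\lambda^4).
\]
The two integrals are
\begin{align*}
(1-\lambda)\int_0^1\! dz\,z^{-1-2\lambda}\Psi&=\frac{\Gamma(-2\lambda)\Gamma(2+\lambda)}{\Gamma(2-\lambda)}
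+\frac1{2\lambda}+\frac{1+\lambda}{1-2\lambda}-\frac{\lambda}{1-\lambda}\\
&=\Big(1-\frac{\pi^2}6\Big)\lambda+\Big(4-\frac{\pi^2}3-\zeta(3)\Big)\lambda^2+O(\lambda^3),\\
\int_0^1\! dz\,z^{-1-2\lambda}\Psi^2&=\Big(2\zeta(3)-\frac94\Big)\lambda^2+O(\lambda^3),
\end{align*}
where $\zeta$ is the Riemann zeta function. Therefore
\[
J=1+\frac32\lambda+\Big(4-\frac{\pi^2}3\Big)\lambda^2+\Big(15-\frac{2\pi^2}3-6\zeta(3)\Big)\lambda^3+O(\lambda^4).
\]
Since $q=(1-\lambda)a^{-1/3}J$ and $\lambda=\eps/(3-\eps)$,
\begin{equation}
q=1+\frac{\eps}{18}+\Big(\frac{49}{162}-\frac{\pi^2}{27}\Big)\eps^2
+\Big(\frac{1246}{2187}-\frac{8\pi^2}{243}-\frac{2\zeta(3)}9\Big)\eps^3+O(\eps^4).
\label{qseries}
\end{equation}
The first three terms are those of Refs.~\cite{AAKV,three}, and the fourth is new. The partial sums are compared
with the all-order values in Table~\ref{tab}.

\begin{table}
\caption{\label{tab}Sums of the first $n$ terms of Eq.~(\ref{qseries}), the corresponding Kolmogorov constant
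(\ref{Qq}), and the all-order values from Eqs.~(\ref{exact}) and (\ref{zero}).}
\begin{ruledtabular}
\begin{tabular}{lccc}
$n$&$q(3/2)$&$q(2)$&$d\,C_K$\\
\hline
1&1&1&5.24\\
2&1.083&1.111&5.82\\
3&0.941&0.859&4.50\\
4&0.866&0.680&3.57\\
all orders&0.794&0&0\\
\end{tabular}
\end{ruledtabular}
\end{table}

The change from trajectory (i) to trajectory (ii) is invisible in any finite order. In the Appendix we show that
\begin{align}
q(\eps)&=q(9/5)+c\,\sqrt{9/5-\eps}+O(9/5-\eps),\quad c\neq0, &&\eps\uparrow9/5,\label{branch}\\
q(\eps)&=\frac{2\pi}{3^{5/6}}\,(2-\eps)\,[1+o(1)], &&\eps\uparrow2.\label{zero}
\end{align}
By Eq.~(\ref{branch}) the sum of the $\eps$ expansion cannot be continued analytically along the real axis to the
physical point. By Eq.~(\ref{zero}) the coefficient of $1/d$ in the Kolmogorov constant (\ref{Qq}) is zero, although
its two-loop correction amounts to only one ninth of the leading term.

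The reason for this zero can be seen without the parameter $\eps$. Let $\rho(k)$ be any spectrum concentrated in a
finite band of wave numbers. Equations~(\ref{X0}) and (\ref{delta}) remain regular at $\nu_0=0$. The last part of
the Appendix shows that then, at distances small compared with the scale of the force,
\begin{equation}
S_2(r)\simeq\frac2d\Big(\frac{\E}{T_0}\Big)^{1/2}r,\qquad
T_0=\int_0^\infty\Big[\frac{F(X_0(\tau))}{F(0)}\Big]^2d\tau .
\label{linear}
\end{equation}
Here $T_0$ is a time of the order of the turnover time of the largest eddies. There is no term in $r^{2/3}$. The
exponent is that of Burgers turbulence, as suggested for large $d$ in Ref.~\cite{FFO}, and the skewness factor is
proportional to $d^{-1/2}y^{-1/4}$.

\section{\label{sec:concl}Conclusion}

At $d\to\infty$ the response function and the equal-time pair correlation function of the stochastic Navier-Stokes
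model are determined by Eqs.~(\ref{X0}) and (\ref{delta}). These equations replace the five-loop series for
$\omega$ by the closed expression (\ref{omega}), and the third-order series for $Q$ by the all-order expression
(\ref{q}). They apply directly to large-scale pumping as well.

The two series have different singularities. That of $\omega$, at $\eps\simeq0.354$, only marks the onset of
oscillating corrections to scaling. That of $Q$, at $\eps=9/5$, marks a change in the way the largest eddies select
the inertial-range solution, and it invalidates the extrapolation of the Kolmogorov constant to $\eps=2$.

All these statements concern the theory in which $d\to\infty$ is taken first, as defined in Sec.~\ref{sec:model}.
We have not calculated corrections in $1/d$, and we offer no new numerical value of $C_K$ at $d=3$. The growth of
the skewness factor at small $y$ indicates that the limits $d\to\infty$ and $r\to0$ need not commute, so
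Eq.~(\ref{linear}) does not exclude Kolmogorov scaling at fixed $d$. For summations such as that of
Ref.~\cite{AHKV}, the solution fixes the large-$d$ behavior of every coefficient of $\omega$ and $Q$. It also shows
that a small two-loop correction does not by itself make the value at $\eps=2$ reliable.

\appendix*
\section{\label{sec:app}Removal of the viscosity and of the external scale}

{\it Basic inequalities.} Let $m>0$. Below $F$, $F'$ and $F''$ without an argument are taken at $X_0(\tau)$. Define
\[
\theta=\delta/\dot X_0,\qquad W=F\delta-\dot X_0H,\qquad {\cal N}=F(X_0+\delta)-F-F'\delta .
\]
The remainder ${\cal N}$ increases with $\delta$ and satisfies $0\le{\cal N}\le F''\delta^2/2$.
Equations~(\ref{X0}) and (\ref{delta}) give
\begin{equation}
\dot\theta=-2\tau W/\dot X_0^2,\qquad \dot W=-\dot X_0\,{\cal N},\qquad W(\infty)=0 .
\label{A1}
\end{equation}
Hence $W\ge0$, the function $\theta$ decreases, and $H\le\theta F$. Two integrations by parts with the use of
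Eq.~(\ref{X0}) yield
\begin{equation}
I(\tau)\equiv\frac12\int_\tau^\infty\dot X_0^3F''ds=\frac12\dot X_0^2|F'|+\tau F^2+\int_\tau^\infty F^2ds,\qquad
W(\tau)\le\theta(\tau)^2I(\tau).
\label{A2}
\end{equation}
Finally, $\delta\le y+\tau^2H+\int_0^\tau s^2F\,ds$, and therefore
\begin{equation}
\theta\,(\dot X_0-\tau^2F)\le y+\int_0^\tau s^2F\,ds .
\label{A3}
\end{equation}

{\it Selection of the trajectory.} Let $\nu_0,m\to0$ at fixed $y$. By Eq.~(\ref{limit}) the factor in parentheses in
Eq.~(\ref{A3}) tends to $\frac12a(3-a)A\tau^{a-1}>0$. Thus $\theta$ and $H$ stay bounded at each $\tau>0$, and
$\delta$ has limit points. Each of them solves the differential equations (\ref{A1}) with the powerlike $F$ and
$X_0$, and has $W\ge0$ and $\delta\ge y$. It also has $\delta(0)=y$, because for $\tau\le1$ Eq.~(\ref{bound}) gives
the uniform estimate
\[
0\le\delta-y\le\tau^2H(1)+c\int_0^1\min\{\tau,s\}^2s^{a-3}ds .
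\]
Take units in which $A=y=1$, and let $h\ge0$ be the value of the limiting function $\theta$ at infinity.

If $a<5/2$, then Eqs.~(\ref{bound}) and (\ref{A2}) give $W\le c\,\tau^{2a-5}$ for $\tau\ge1$. The condition
$W(\infty)=0$ thus survives the limit. Integrate Eqs.~(\ref{A1}) from infinity for two solutions with the same $h$.
Their difference $\Delta\theta$ satisfies
\[
|\Delta\theta(\tau)|\le c\int_\tau^\infty\! ds\,s^{3-2a}\int_s^\infty\! ds'\,s'^{\,2a-6}|\Delta\theta(s')|
\le\frac c\tau\,\sup_{s\ge\tau}|\Delta\theta(s)|,
\]
so they coincide. The value $h=0$ would give $\delta\equiv0$, and hence $h>0$. The series (\ref{series}) converges
at large $t$ by the method of majorants, because its divisors $(n-1)(n+3-2a)$, $n\ge2$, are bounded away from zero.
It has $\theta\to h$ and $W\to0$. This proves (i).

If $a\ge5/2$ and $h>0$, then $\dot X_0{\cal N}\sim c\,h^2\tau^{2a-6}$ is not integrable at infinity, which
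contradicts $W\ge0$. Hence $h=0$ and $\eta-1=a\theta/\tau=o(1/\tau)$. This proves (ii).

In either case the limit point is unique, so $\delta$ converges. The differences $C(y)-C(y')$ converge too, since
the tails of the corresponding integrals are bounded by $H\le\theta F\le c\,\tau^{a-3}$. The iterations of
Sec.~\ref{sec:sum} show that $\delta$ is concave in $y$. Then $C$ is convex, and convergence of its differences
implies convergence of its derivative. This justifies Eq.~(\ref{q}).

{\it Analyticity and the branch point.} The series (\ref{series}) with $h=1$ converges at large $t$ uniformly for
complex $a$ near any point of $[1,5/2)$. Continue it to $t=0$ by means of the differential form of
Eq.~(\ref{delta}), in the variables $\delta$ and $H+\frac12w_*\int_1^ts^{a-3}ds$. As long as $\delta>0$, the
right-hand sides are analytic in these variables and in $a$, and are integrable in $t$ down to zero. We have shown
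that $\delta(0)>0$ for $1<a<5/2$, and $\delta\equiv1$ for $a=1$. After rescaling to $\delta(0)=1$, it follows that
expression (\ref{q}) is analytic on $0\le\eps<9/5$.

At $a=5/2$ the exponents $-1$ and $3-2a$ of the node are in the resonance $1:2$. We use the Poincar\'e-Dulac theorem
with parameters \cite{Arnold}. It states that near a node an analytic family of vector fields can be reduced to its
linear part and the monomials resonant at the given value of the parameter, by a change of variables analytic in
both the coordinates and the parameter. For Eq.~(\ref{eta}) near $a=5/2$ this gives
\[
z_1'=-z_1,\qquad z_2'=(3-2a)z_2-\kappa(a)z_1^2,\qquad \eta-1=z_1+z_2+O(|z|^2).
\]
Trajectory (i) contains only integer powers of $1/t$. It is therefore $z_1=ah/t$, $z_2=\kappa z_1^2/(5-2a)$.
Comparison with the pole of $\eta_2$ in Eq.~(\ref{series}) gives $\kappa(5/2)=9/20$. Trajectory (ii) is $z_1=0$,
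$z_2>0$. A transversal $z_2=z_0$ with small fixed $z_0>0$ is crossed at
\begin{equation}
z_1=\sqrt{(5-2a)z_0/\kappa}\quad(a<5/2),\qquad z_1=0\quad(a\ge5/2).
\label{A4}
\end{equation}
For $a>2$ the function $F(X_0)$ is integrable at zero. The data at $t=1$ are then related to $\delta(0)$ and $H(0)$
by a locally invertible analytic map, and Eq.~(\ref{q}) may be written as
\begin{equation}
q=\frac{2(a-2)}{a^{1/3}w_*}\,H(0)\,\delta(0)^{2/a-1}.
\label{A5}
\end{equation}
As a function on the phase plane this expression is analytic and has a nonzero gradient. It is invariant under
rescaling of $t$, and so is constant along trajectories. Its derivative along the transversal is therefore not
zero. Substitution of Eq.~(\ref{A4}) proves Eq.~(\ref{branch}).

{\it The limit $\eps\to2$.} Let again $A=y=1$. The function $\phi=t^{3-a}$ solves the linearization of
Eq.~(\ref{delta}) in its differential form, and
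$\partial_t[(\phi\dot\delta-\dot\phi\delta)/t]=2\phi\,{\cal N}\ge0$. On trajectory (ii) the expression in brackets
vanishes at infinity, so $\delta/\phi$ decreases. Since $\delta$ increases,
$\delta(t)\le\delta(1)\max\{1,t^{3-a}\}$. Consequently, uniformly in $5/2\le a<3$,
\[
H(0)=\frac{w_*}2\int_0^\infty\! dt\,t^{a-3}\big[1-(1+\delta/t^a)^{\eps-2}\big]
\le\frac{w_*}2(2-\eps)\int_0^\infty\! dt\,t^{a-3}\ln(1+\delta/t^a)\le c\,(2-\eps)\,\delta(1).
\]
On the other hand, $\delta(t)\le1+t^2H(0)$. It follows that $H(0)=O(2-\eps)$ and that $\delta\to1$ pointwise. By
dominated convergence,
\[
\frac{2H(0)}{w_*(2-\eps)}\to\int_0^\infty\ln(1+t^{-3})\,dt=\frac{2\pi}{\sqrt3}\,.
\]
Together with Eq.~(\ref{A5}) this proves Eq.~(\ref{zero}).

{\it Large-scale pumping.} Let $\rho$ be concentrated in a finite band and let $\nu_0=0$. Then
$\dot X_0\simeq F(0)\tau^2$ at small $\tau$. At large $\tau$ the derivative $\dot X_0$ tends to a positive constant,
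while $F$ and its derivatives decay exponentially. Since $W(0)=yF(0)$, Eq.~(\ref{A1}) gives the sum rule
\begin{equation}
yF(0)=\int_0^\infty\dot X_0\,{\cal N}\,d\tau .
\label{A6}
\end{equation}
Put $h=\theta(\infty)$. As $\theta$ decreases and $\delta$ increases,
$h\dot X_0(\tau)\le\delta(\tau)\le h\dot X_0(\infty)$. The lower bound, inserted in Eq.~(\ref{A6}), gives
$h=O(y^{1/2})$ as $y\to0$. The upper bound then gives ${\cal N}\le c\,yF''$ and $W\le c\,y|F'|$. By Eq.~(\ref{A1}),
\[
0\le\delta-h\dot X_0\le c\,y\,\dot X_0(\tau)\int_\tau^\infty\frac{s\,|F'|}{\dot X_0^2}\,ds\le c\,y
\]
uniformly in $\tau$. Substitute $\delta=h\dot X_0+O(y)$ in Eqs.~(\ref{A6}) and (\ref{delta}), and use the expression
for $I(0)$ in Eq.~(\ref{A2}). This gives
\[
yF(0)=h^2\int_0^\infty F^2d\tau+O(y^{3/2}),\qquad H(0)=hF(0)+O(y).
\]
Thus $S_2=2[F(0)\,y/T_0]^{1/2}+O(y)$. With $F(0)=2\E/d$ and $y=r^2/2d$ this is Eq.~(\ref{linear}).

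\end{document}
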